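\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Improved restriction estimates by spherical means]{A proof by spherical means of the improved eigenfunction restriction estimates in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact manifold of nonpositive sectional curvature, X.~Chen improved the $L^p$ restriction estimates of Burq, G\'erard and Tzvetkov by a factor $(\log\lambda)^{-1/2}$. We give a short proof of her theorem in its full range, with one argument for all dimensions and codimensions. The long-time Hadamard expansion is replaced by a single identity: suitably weighted spherical means of a wave solve the Euclidean wave equation, up to a term of order zero. Duhamel's formula and Plancherel's theorem then save a small power of $\lambda$ in a kernel estimate, and any such saving suffices.
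\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth, connected, compact Riemannian manifold of dimension $n\ge2$ without boundary, and $\Sigma\subset M$ is a compact smooth submanifold of dimension $k\le n-1$, possibly with boundary. Put $P=\sqrt{-\Delta_g}$, fix a real orthonormal basis $\{e_j\}$ of $L^2(M)$ with $Pe_j=\lambda_je_j$, and write $E_jf=\langle f,e_j\rangle e_j$. We call an exponent $p\le\infty$ \emph{admissible} if
\[
k=n-1\ \text{ and }\ p>\frac{2n}{n-1},\qquad\text{or}\qquad k\le n-2\ \text{ and }\ p>2,
\]
and we set $\delta(p)=\frac{n-1}2-\frac kp$. Our aim is a simpler proof of the main theorem of \cite{Chen}.

\begin{theorem}[Chen]\label{main}
Suppose that $M$ has nonpositive sectional curvature and that $p$ is admissible. Then for all $\lambda\ge2$ and $f\in L^2(M)$,
\begin{equation}\label{mainest}
\Big\|\sum_{|\lambda_j-\lambda|\le(\log\lambda)^{-1}}E_jf\Big\|_{L^p(\Sigma)}
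\lesssim\frac{\lambda^{\delta(p)}}{(\log\lambda)^{1/2}}\|f\|_{L^2(M)}.
\end{equation}
\end{theorem}

Taking $f$ to be an eigenfunction gives the following.

\begin{corollary}
Under the same hypotheses, if $-\Delta_g\phi=\lambda^2\phi$ with $\lambda\ge2$, then
$\|\phi\|_{L^p(\Sigma)}\lesssim\lambda^{\delta(p)}(\log\lambda)^{-1/2}\|\phi\|_{L^2(M)}$.
\end{corollary}

Restriction bounds were studied by Reznikov \cite{Rez} on hyperbolic surfaces, and by Burq, G\'erard and Tzvetkov \cite{BGT} and Hu \cite{Hu} on general manifolds. The estimate which Theorem \ref{main} improves is the following.\footnote{This is Theorem 3 of \cite{BGT}, which is stated there for eigenfunctions and proved for spectral clusters. See \cite{Tacy} for quasimodes, and \cite[\S1]{Blair} for the formulation used here.}

\begin{theorem}[Burq, G\'erard and Tzvetkov]\label{bgt}
With no assumption on the curvature, for admissible $q$ and all $\mu\ge0$,
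\[
\Big\|\sum_{\mu\le\lambda_j<\mu+1}E_jf\Big\|_{L^q(\Sigma)}\lesssim(1+\mu)^{\delta(q)}\|f\|_{L^2(M)}.
\]
\end{theorem}

As in \cite{Chen}, we take this as known. It holds on the round sphere, where \eqref{mainest} fails, so it contains no part of the logarithmic gain. Apart from textbook facts, it is the only result we quote.

The case $p=\infty$ of Theorem \ref{main} goes back to B\'erard \cite{Berard}. The analogue for $L^p(M)$ is due to Hassell and Tacy \cite{HT}, and was obtained under dynamical hypotheses by Canzani and Galkowski \cite{CG}, using geodesic beams. The shortest earlier proof of Theorem \ref{main} that we know is that of Z.~Zhang \cite[\S2.3]{ZZ}, who also treats noncompact manifolds. Both \cite{Chen} and \cite{ZZ} rest on the bound $O(e^{CT}\lambda^{(n-1)/2})$ for the part of a smoothed projector kernel that comes from times $1\lesssim|t|\le T$. Most of the work lies in that bound. One constructs the Hadamard parametrix on the universal cover to an order that grows with $n$, bounds all its coefficients, controls the remainder by higher order energy estimates, and estimates the resulting oscillatory integrals.

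We need none of these steps. The spherical means of a smooth wave, weighted by the square root of the volume density, satisfy the flat wave equation with a source of order zero (Lemma \ref{identity}). Hence a function of $P$ agrees at a point with the same function of the flat operator, up to an error which gains one derivative (Theorem \ref{compare}). This gives a kernel bound $O(e^{CT}\lambda^{n-5/4})$. It is much weaker than the one above, but it is enough, because we interpolate with an admissible exponent $q<p$ and not with $q=2$. This choice also removes the distinction between the cases $k=n-1$, $k=n-2$ and $k\le n-3$.

Several ingredients are borrowed. The $TT^*$ argument up to time $T\approx\log\lambda$, the counting of preimages in the universal cover and the use of interpolation come from \cite{Berard,HT,Chen}. The summation over unit bands is as in \cite[Lemma 2.3]{BSSY}. For $L^p(M)$ norms, C.~Zhang \cite[(2.15), (2.23)]{CZ} interpolates in the same way, starting from a microlocal kernel bound of the same strength as ours. Our weight is the reciprocal of Hadamard's leading coefficient, and using this coefficient alone is the idea behind the Kirchhoff--Sobolev formula; see \cite{KR}. Mean value arguments on small balls were used for the universal sup-norm bound in \cite{Don,Gri,Mar}. Our contribution is the comparison estimate of Theorem \ref{compare}, and its use in place of the long-time parametrix.

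\section{Set up of the proof}

From now on $M$ has nonpositive curvature, $\lambda\ge2$ and $T\ge1$. Implicit constants, and constants $C$ which may change from line to line, depend only on $M$, $\Sigma$, the exponents, the number of derivatives taken and the fixed cutoffs. We write $\|u\|_{H^\sigma(M)}=\|(1+P)^\sigma u\|_{L^2(M)}$ and $\hat F(\xi)=\int e^{-iv\cdot\xi}F(v)\,dv$.

Fix an even Schwartz function $\rho\ge0$ on $\R$ with $\rho\ge1$ on $[-1,1]$ and $\hat\rho$ supported in $[-1,1]$. For example, take a large multiple of the square of a function whose Fourier transform is an even nonnegative bump in $[-\frac12,\frac12]$. Define
\begin{equation}\label{mT}
\begin{split}
m_T(\mu)&=T\rho(T(\mu-\lambda))+T\rho(T(\mu+\lambda))\\
&=\frac2\pi\int_0^T\hat\rho(t/T)\cos(\lambda t)\cos(\mu t)\,dt,
\end{split}
\end{equation}
where the second line is Fourier inversion, and let
\[
K_T(x,y)=\sum_jm_T(\lambda_j)\,e^{-\lambda_j^2/\lambda^2}e_j(x)e_j(y).
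\]
The Gaussian factor is harmless near $\lambda_j=\lambda$, and it will let us work with smooth waves only. We also write $K_T$ for the integral operator on $\Sigma$ with this kernel, and $\|\cdot\|_{q'\to q}$ for the operator norm from $L^{q'}(\Sigma)$ to $L^q(\Sigma)$.

For a function $h$ on $\Sigma$ put $c_j(h)=\int_\Sigma he_j$, so that
\begin{equation}\label{form}
\langle K_Th_1,h_2\rangle=\sum_jm_T(\lambda_j)\,e^{-\lambda_j^2/\lambda^2}c_j(h_1)\overline{c_j(h_2)}.
\end{equation}
The weights in this sum are nonnegative, and are at least $e^{-4}T$ when $|\lambda_j-\lambda|\le1/T$. Taking $h_1=h_2$ and using duality, we get
\begin{equation}\label{TT}
\Big\|\sum_{|\lambda_j-\lambda|\le1/T}E_j\Big\|_{L^2(M)\to L^p(\Sigma)}^2\le\frac{e^4}{T}\,\|K_T\|_{p'\to p}.
\end{equation}

For admissible $q$ and $l=0,1,2,\dots$, the dual form of Theorem \ref{bgt} is
\[
\sum_{l\le\lambda_j<l+1}|c_j(h)|^2\lesssim(1+l)^{2\delta(q)}\|h\|_{L^{q'}(\Sigma)}^2.
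\]
Also $m_T(\mu)\lesssim T(1+|\mu-\lambda|)^{-n-1}$ for $\mu\ge0$, and $0\le2\delta(q)\le n-1$. So the Cauchy--Schwarz inequality, applied to each unit band in \eqref{form}, gives
\begin{equation}\label{crude}
\|K_T\|_{q'\to q}\lesssim T\sum_{l\ge0}\frac{(1+l)^{2\delta(q)}}{(1+|l-\lambda|)^{n+1}}\lesssim T\lambda^{2\delta(q)}.
\end{equation}

By \eqref{TT}, our task is to remove the factor $T$ from \eqref{crude} when $T$ is a small multiple of $\log\lambda$. We do this by showing that $K_T$ hardly depends on $T$.

\begin{proposition}\label{kernel}
There is a constant $C_0\ge1$ such that, for all $\lambda\ge2$ and $T\ge1$,
\[
\sup_{x,y\in M}|K_T(x,y)-K_1(x,y)|\lesssim e^{C_0T}\lambda^{n-\frac54}.
\]
\end{proposition}

The next two sections prove this proposition. The submanifold plays no role in them.

\section{Proof of a comparison estimate, by spherical means}

Fix $x\in M$ and identify $T_xM$ isometrically with $\R^n$. All bounds below are uniform in $x$. Let $B_R$ be the closed ball of radius $R$ about $0$, let $\Delta_0$ be the flat Laplacian, and put $P_0=\sqrt{-\Delta_0}$.

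By the theorems of Cartan--Hadamard and Rauch \cite[Chapters 7 and 10]{dC}, the map $\exp_x:\R^n\to M$ is a covering whose differential does not decrease lengths. Thus $\tilde g=\exp_x^*g$ is a metric on $\R^n$, and its volume density satisfies
\[
\Theta:=(\det\tilde g_{ij})^{1/2}\ge1,\qquad\Theta(0)=1.
\]
This is our only use of the curvature assumption. For $u\in C^\infty(M)$ we define smooth functions on $\R^n$ by
\[
\tilde u=\Theta^{1/2}\,(u\circ\exp_x),\qquad V=\Theta^{1/2}\Delta_{\tilde g}\Theta^{-1/2}.
\]
Finally, fix a smooth radial function $\chi$, supported in $B_2$ and equal to $1$ near $B_1$, and put $\chi_T(v)=\chi(v/T)$.

\begin{theorem}\label{compare}
Let $\psi\in L^2([0,T])$ and $m(\mu)=\int_0^T\psi(t)\cos(\mu t)\,dt$. Then for every $u\in C^\infty(M)$,
\[
\big|[m(P)u](x)-[m(P_0)(\chi_T\tilde u)](0)\big|\lesssim e^{CT}\|\psi\|_{L^2}\|u\|_{H^{(n-3)/2}(M)}.
\]
\end{theorem}

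We need two lemmas. Let $\A F(v)$ be the mean of $F(Qv)$ over $Q\in O(n)$, that is, the mean of $F$ over the sphere of radius $|v|$. The operator $\A$ preserves smoothness and the value at $0$. It commutes with functions of $P_0$ and with multiplication by $\chi_T$.

\begin{lemma}\label{identity}
For $u\in C^\infty(M)$ we have $\A(\widetilde{\Delta_gu})=\Delta_0\A\tilde u+\A(V\tilde u)$.
\end{lemma}

\begin{proof}
Let $f\in C_0^\infty(\R^n)$ be radial. By Gauss's lemma $\sum_j\tilde g^{ij}\partial_jf=\partial_if$. Hence, with Euclidean gradients,
\[
\Delta_{\tilde g}f=\Delta_0f+\nabla\log\Theta\cdot\nabla f,
\]
and the first order terms cancel in
\[
\Delta_{\tilde g}(\Theta^{-1/2}f)
=\Theta^{-1/2}\big(\Delta_{\tilde g}f-\nabla\log\Theta\cdot\nabla f+Vf\big)
=\Theta^{-1/2}(\Delta_0+V)f.
\]
Since $\exp_x$ is a local isometry for $\tilde g$, and $\Delta_{\tilde g}$ is symmetric for the measure $\Theta\,dv$,
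\[
\begin{split}
\int\widetilde{\Delta_gu}\,f\,dv&=\int\Delta_{\tilde g}(u\circ\exp_x)\,(\Theta^{-1/2}f)\,\Theta\,dv\\
&=\int\tilde u\,(\Delta_0+V)f\,dv=\int(\Delta_0\tilde u+V\tilde u)\,f\,dv.
\end{split}
\]
This holds for every radial $f$, so $\widetilde{\Delta_gu}$ and $\Delta_0\tilde u+V\tilde u$ have the same spherical means.
\end{proof}

The second lemma says that lifting to $B_{2T}$ costs at most an exponential factor. Its proof closes this section.

\begin{lemma}\label{growth}
For $u\in C^\infty(M)$,
\begin{align}
\|\chi_T\tilde u\|_{L^1(\R^n)}&\lesssim e^{CT}\|u\|_{L^1(M)},\label{L1}\\
\|\chi_TV\tilde u\|_{H^{(n-1)/2}(\R^n)}&\lesssim e^{CT}\|u\|_{H^{(n-1)/2}(M)}.\label{Hs}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{compare}]
Let $w(t)=\frac{\sin(tP)}{P}u$ be the smooth wave on $M$ with Cauchy data $(0,u)$, and let $U(t,\cdot)=\A\tilde w(t)$. By Lemma \ref{identity},
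\[
(\partial_t^2-\Delta_0)U=\A(V\tilde w),\qquad U(0,\cdot)=0,\qquad\partial_tU(0,\cdot)=\A\tilde u.
\]
Moreover $\partial_tU(t,0)=[\cos(tP)u](x)$. By finite speed of propagation in $\R^n$, multiplying the source and the data by $\chi_T$ does not change $U(t,0)$ for $0\le t\le T$. Put $F_s=\chi_TV\tilde w(s)$. Duhamel's formula, differentiated in $t$, then gives for $0\le t\le T$
\[
[\cos(tP)u](x)=[\cos(tP_0)(\chi_T\tilde u)](0)+\int_0^t[\cos((t-s)P_0)F_s](0)\,ds.
\]
We have dropped $\A$ because we evaluate at the origin. Multiply by $\psi(t)$ and integrate. The difference to be estimated becomes
\begin{equation}\label{error}
\int_0^T[b_s(P_0)F_s](0)\,ds,\qquad b_s(\mu)=\int_0^{T-s}\psi(s+\tau)\cos(\mu\tau)\,d\tau.
\end{equation}

By polar coordinates and Plancherel's theorem on the line,
\[
\int_{\R^n}|b_s(|\xi|)|^2|\xi|^{1-n}\,d\xi=|\mathbb S^{n-1}|\int_0^\infty|b_s(\mu)|^2\,d\mu\lesssim\|\psi\|_{L^2}^2.
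\]
So the Cauchy--Schwarz inequality yields
\[
\big|[b_s(P_0)F_s](0)\big|\le\int_{\R^n}|b_s(|\xi|)|\,|\hat F_s(\xi)|\,d\xi\lesssim\|\psi\|_{L^2}\|F_s\|_{H^{(n-1)/2}(\R^n)}.
\]
Finally, \eqref{Hs} and the inequality $|\sin(s\mu)|/\mu\le(1+s)/(1+\mu)$ give
\[
\|F_s\|_{H^{(n-1)/2}(\R^n)}\lesssim e^{CT}\|w(s)\|_{H^{(n-1)/2}(M)}\le e^{CT}(1+s)\|u\|_{H^{(n-3)/2}(M)}.
\]
Insert these bounds in \eqref{error} and absorb the powers of $T$ into $e^{CT}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
We first bound the derivatives of $\exp_x$ by a standard iteration (compare \cite[Lemma 3.1]{CZ}). Let $\pi:\mathcal B\to M$ be the closed unit ball bundle in $TM$. The time-one map $\Phi$ of the geodesic flow is a smooth map of the compact manifold $\mathcal B$ to itself. So $F\mapsto F\circ\Phi$ is a bounded operator on $C^l(\mathcal B)$, say of norm $A_l$. For $N=\lceil3T\rceil$ and $v\in B_{3T}$ we have $\exp_xv=\pi\Phi^N(x,v/N)$. Therefore
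\[
\|\phi\circ\exp_x\|_{C^l(B_{3T})}\lesssim A_l^N\|\phi\|_{C^l(M)},\qquad\phi\in C^\infty(M).
\]
Cover $M$ by finitely many charts, each relatively compact in a larger chart, and let $\phi$ run over smooth extensions of their coordinate functions. We see that, in these charts, each derivative of $\exp_x$ is $O(e^{CT})$ on $B_{3T}$. Hence the functions $\tilde g_{ij}$ and each of their derivatives are $O(e^{CT})$ there. Since $\Theta\ge1$, the same is true of $\Theta^{\pm1/2}$, of $\tilde g^{ij}$ by Cramer's rule, and so of $V$.

Next we count the preimages in $B_{2T}$ of a point $y\in M$. Fix $r\in(0,1)$ smaller than the injectivity radius of $M$. The open geodesic ball of radius $r$ about $y$ is simply connected, so it lifts to disjoint isometric copies, one centred at each preimage. Each copy has $\tilde g$-volume $\gtrsim1$. Those centred in $B_{2T}$ lie in $B_{3T}$, whose $\tilde g$-volume is $\int_{B_{3T}}\Theta\,dv\lesssim e^{CT}$. So there are $O(e^{CT})$ such preimages, and a change of variables gives
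\begin{equation}\label{count}
\int_{B_{2T}}|f\circ\exp_x|\,\Theta\,dv\lesssim e^{CT}\|f\|_{L^1(M)}.
\end{equation}
As $\Theta^{1/2}\le\Theta$, this proves \eqref{L1}.

For $|\alpha|\le l$, the chain rule and the derivative bounds above give
\[
|\partial^\alpha(\chi_TV\tilde u)|\lesssim e^{CT}\sum_{i\le l}|\nabla^iu|\circ\exp_x\qquad\text{on }B_{2T}.
\]
By \eqref{count} with $f=|\nabla^iu|^2$, the linear map $u\mapsto\chi_TV\tilde u$ thus has norm $O(e^{CT})$ from $H^l(M)$ to $H^l(\R^n)$. Interpolation between $l=0$ and $l=n-1$ gives \eqref{Hs}.
\end{proof}

\section{Proof of the kernel estimate}

We now prove Proposition \ref{kernel}. Fix $x,y\in M$ and take
\[
m=m_T-m_1,\qquad u=\sum_je^{-\lambda_j^2/\lambda^2}e_j(y)e_j,
\]
so that $K_T(x,y)-K_1(x,y)=[m(P)u](x)$. By \eqref{mT}, $m$ has the form required in Theorem \ref{compare}, with $|\psi|\lesssim1$.

The function $u$ is the heat kernel at time $\lambda^{-2}$. It is nonnegative with integral one, so $\|u\|_{L^1(M)}=1$. The Sobolev embedding $H^{\frac n2+\frac14}(M)\subset C(M)$ says that $\sum_j(1+\lambda_j)^{-n-\frac12}e_j(y)^2\lesssim1$, and therefore
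\[
\|u\|_{H^{(n-3)/2}(M)}\lesssim\sup_{\mu\ge0}\,(1+\mu)^{n-\frac54}e^{-\mu^2/\lambda^2}\lesssim\lambda^{n-\frac54}.
\]
Let $\kappa$ be the convolution kernel of $m(P_0)$. Theorem \ref{compare} and \eqref{L1} now give
\begin{equation}\label{reduced}
|K_T(x,y)-K_1(x,y)|\lesssim e^{CT}\Big(\sup_{B_{2T}}|\kappa|+\lambda^{n-\frac54}\Big).
\end{equation}

It remains to bound the Euclidean kernel $\kappa$. We have $m(\mu)=\eta(\mu-\lambda)+\eta(\mu+\lambda)$, where $\eta(s)=T\rho(Ts)-\rho(s)$. The function $\eta$ is even and has integral zero, and each moment of $|\eta|$ is bounded uniformly in $T\ge1$. Fix $v\in B_{2T}$ and define the real even functions
\[
J(r)=\int_{\mathbb S^{n-1}}e^{ir\omega_1}\,d\omega,\qquad S(\mu)=|\mu|^{n-1}J(\mu|v|).
\]
In polar coordinates,
\begin{equation}\label{kappa}
(2\pi)^n\kappa(v)=\int_0^\infty m(\mu)S(\mu)\,d\mu=\int_\R\eta(s)\big(S(\lambda+s)-S(\lambda)\big)\,ds.
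\end{equation}
The function $J$ is bounded and obeys the familiar Bessel bound $|J'(r)|\lesssim|r|^{-1/2}$.\footnote{Here is a direct proof. Since $J''+\frac{n-1}rJ'+J=0$, the function $G=r(J^2+J'^2)+JJ'+\frac{n-1}{2r}J^2$ has derivative $-2(n-2)J'^2-\frac{n-1}{2r^2}J^2\le0$ for $r>0$. Hence $\frac r2J'(r)^2\le G(r)\le G(1)$ for $r\ge1$. On $[0,1]$, $J'$ is bounded.} So for $\mu\ne0$,
\[
|S'(\mu)|\lesssim|\mu|^{n-2}+|v|^{\frac12}|\mu|^{n-\frac32}\lesssim T^{\frac12}(1+|\mu|)^{n-\frac32}.
\]
Using this in \eqref{kappa}, we obtain
\[
|\kappa(v)|\lesssim T^{\frac12}\int_\R|\eta(s)|\,|s|\,(\lambda+|s|)^{n-\frac32}\,ds\lesssim T^{\frac12}\lambda^{n-\frac32}.
\]
Together with \eqref{reduced}, this proves Proposition \ref{kernel}.\qed

\section{Proof of the main theorem}

Let $p$ be admissible. Admissibility is a strict lower bound on the exponent, so we can fix an admissible $q<p$. Put $\theta=q/p\in[0,1)$. By \eqref{crude} and Proposition \ref{kernel},
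\[
\|K_T-K_1\|_{q'\to q}\lesssim e^{C_0T}\lambda^{n-1-\frac{2k}q},\qquad
\|K_T-K_1\|_{1\to\infty}\lesssim e^{C_0T}\lambda^{n-1-\frac14}.
\]
Since $1/p=\theta/q$, the Riesz--Thorin theorem gives
\[
\|K_T-K_1\|_{p'\to p}\lesssim e^{C_0T}\lambda^{-\frac{1-\theta}4}\,\lambda^{2\delta(p)}.
\]
Choose $T=\beta\log\lambda$ with $\beta=(1-\theta)/(4C_0)<1$, so that $e^{C_0T}\lambda^{-(1-\theta)/4}=1$. We may assume that $T\ge1$, because for bounded $\lambda$ the estimate \eqref{mainest} follows from Theorem \ref{bgt}. By \eqref{crude} at the exponent $p$ we also have $\|K_1\|_{p'\to p}\lesssim\lambda^{2\delta(p)}$. Thus $\|K_T\|_{p'\to p}\lesssim\lambda^{2\delta(p)}$, and \eqref{TT} becomes
\[
\Big\|\sum_{|\lambda_j-\lambda|\le1/T}E_j\Big\|_{L^2(M)\to L^p(\Sigma)}^2\lesssim\frac{\lambda^{2\delta(p)}}{\log\lambda}.
\]
This window contains the window $|\lambda_j-\lambda|\le(\log\lambda)^{-1}$. Applying the bound to the projection of $f$ onto the smaller window gives \eqref{mainest}, for all $n$, all $k$ and all admissible $p$, including $p=\infty$.\qed

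\end{document}
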